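\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theorem-non}{Theorem}

\newcommand{\vep}{\varepsilon}
\newcommand{\G}{\mathsf G}
\newcommand{\bi}{\mathsf b}
\newcommand{\T}{\mathsf T}
\newcommand{\EK}{\mathcal E_K}
\newcommand{\Bn}{\mathcal B^{(n)}}
\newcommand{\dV}{\,dV_g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wpr}[2]{\langle #1\wedge #2\rangle}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\title{Higher Self-Duality from the Bianchi Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aazami's theorem that higher self-dual metrics on a closed oriented $4n$-manifold attain a Pontryagin lower bound for the Thorpe--Kulkarni energy and are higher Bach-flat. Bach-flatness was previously deduced from a first-variation formula and a separate symmetry theorem. We obtain it directly from the Bianchi identities, so it also holds without compactness. As a supplement, we derive the first-variation formula and the symmetry theorem from a single computation.
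\end{abstract}

\maketitle

\section{Introduction}

In dimension four there are two ways to see that a self-dual metric is Bach-flat. One is global. The formula
$$
p_1(M)=\frac1{4\pi^2}\int_M\big(|\hat W^+|^2-|\hat W^-|^2\big)\dV
$$
shows that such a metric minimizes the Weyl energy, whose gradient is the Bach tensor; see \cite{besse}. The other is local. The Bach tensor is the Yang--Mills current of the normal conformal Cartan connection \cite{merkulov,kl}, and for a self-dual connection the Yang--Mills equation is the Bianchi identity.

Which of these arguments is available in dimension $4n$? There the role of $W$ is played by Kulkarni's trace-free part $K=K_{2n}$ \cite{kulkarni} of Thorpe's curvature tensor $R_{2n}$ \cite{thorpe}. It defines an operator $\hat K$ on $\Lambda^{2n}$, with restrictions $\hat K^\pm$ to the eigenspaces $\Lambda^{2n}_\pm$ of the Hodge star. Aazami \cite{aazami} calls a metric \emph{higher self-dual} if $\hat K^-=0$ and \emph{higher anti-self-dual} if $\hat K^+=0$. It is \emph{higher Bach-flat} if Kastor's tensor \cite{kastor}
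\begin{equation}
\label{eq:bach}
\Bn_{ab}=\Big((R_{2n-2})^{\mathbf i\mathbf j}\nabla^\ell\nabla^k
-\frac1{2(2n-1)}(cR_{2n})^{\mathbf ik\,\mathbf j\ell}\Big)
K_{a\mathbf j\ell\,b\mathbf ik}
\end{equation}
vanishes. Here $c$ is contraction, $\mathbf i$ and $\mathbf j$ are strings of $2n-2$ indices, and each repeated index runs from $1$ to $4n$. Put
$$
\EK=\int_M|\hat K|^2\dV,\quad
\EK^\pm=\int_M|\hat K^\pm|^2\dV,\quad
d_n=\frac{(2n)!}{2^nn!},\quad
\gamma_n=\frac{(2\pi)^{2n}}{d_n^2}.
$$
The main theorem of \cite{aazami}, which we reprove, is the following.

\begin{theorem-non}[\cite{aazami}]
Let $(M,g)$ be a closed oriented Riemannian $4n$-manifold. Then
\begin{gather*}
p_n(M)=\frac{d_n^2}{(2\pi)^{2n}}\int_M\big(|\hat K^+|^2-|\hat K^-|^2\big)\dV,\\
\EK=\gamma_n|p_n(M)|+2\min\{\EK^+,\EK^-\}.
\end{gather*}
The resulting bound $\EK\geq\gamma_n|p_n(M)|$ is attained exactly by the higher self-dual and anti-self-dual metrics. These are absolute minimizers of $\EK$ and satisfy $\Bn=0$.
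\end{theorem-non}

The proof in \cite{aazami}, the only one we know of, takes the global route. It quotes Kastor's first variation of $\EK$, which shows that the symmetric part of $\Bn$ vanishes at a minimizer. It must then prove that $\Bn$ is symmetric, a question Kastor had left open. It also uses an explicit series for $K$ and a count over subsets showing that $[\hat K,*]=0$.

We take the local route. We write down a linear differential operator $J$ such that $\Bn$ is, up to a constant, the Hodge dual of $J({*K})$, while the Bianchi identities give $J(K)=0$. Thus ${*K}=\pm K$ implies $\Bn=0$, whether or not $M$ is closed. The theorem then needs neither the first variation, nor the symmetry of $\Bn$, nor the series for $K$. It does not need $[\hat K,*]=0$ either, but we include a short proof of that fact, since it identifies $\hat K^\pm$ as diagonal blocks.

Several ingredients are known, and we reprove them. The calculus of double forms is that of \cite{kulkarni,labbi05}, and the higher Schouten tensor and its Cotton identity are Kastor's. For the Pontryagin identity we claim no new idea. As in \cite{aazami}, it combines the formula of \cite{stehney,bivens} with the cancellation of metric factors in \cite[Lemma~3.7]{labbi14}. Our contribution is that the same cancellation also yields $J(K)=0$.

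Section \ref{sec:forms} sets up double forms, and Section \ref{sec:bach} proves the two identities for $J$. Section \ref{sec:sd} completes the proof of the theorem. Section \ref{sec:variation}, on which nothing earlier depends, recovers the first variation together with the symmetry theorem of \cite{aazami}.

\section{Higher curvature tensors as double forms}
\label{sec:forms}

Throughout, $(M,g)$ is an oriented Riemannian $4n$-manifold, $\{e_i\}$ is a local oriented orthonormal frame, and vectors are identified with covectors. A \emph{double form} of type $(p,q)$ is a section of $\Lambda^p\otimes\Lambda^q$, which we view as a $p$-form with values in $\Lambda^q$. Double forms are multiplied by wedging in each factor, and the transpose $A^\T$ exchanges the factors. The products $e_I\otimes e_L$, with $I,L$ increasing, are orthonormal.

Let $\vep_i$, $\iota_i$ and $*$ denote exterior multiplication by $e_i$, interior multiplication by $e_i$, and the Hodge star, all \emph{on the first factor}. A prime denotes the same operator with the roles of the factors exchanged. Summing over $i$, set
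$$
\G=\vep_i\vep_i',\qquad c=\iota_i\iota_i',\qquad \bi=\vep_i\iota_i',\qquad
D=\vep_i\nabla_i,\qquad \delta=\iota_i\nabla_i.
$$
Thus $\G$ is multiplication by $g$, its adjoint $c$ is contraction, $\bi$ is the first Bianchi sum, and $D$ is the exterior covariant derivative. For $A$ of type $(p,q)$,
$$
\bi(AB)=(\bi A)B+(-1)^{p+q}A\,\bi B,\qquad D(AB)=(DA)B+(-1)^pA\,DB.
$$
The relations $\iota_i\vep_j+\vep_j\iota_i=g_{ij}$ give, on type $(p,q)$,
\begin{equation}
\label{eq:comm}
c\G-\G c=4n-p-q,\qquad c\bi=\bi c,\qquad \delta'\G+\G\delta'=D.
\end{equation}
(In the first, the terms with $i\neq j$ cancel, and those with $i=j$ equal $1-\vep_i\iota_i-\vep_i'\iota_i'$.)

The Riemann tensor $R$ is a symmetric $(2,2)$ form, and $\bi$ and $D$ annihilate both $R$ and $g$. We use the sign convention of \cite{aazami}, in which $D^2v=\iota_v'R$ for a vector field $v$ regarded as a $(0,1)$ form. Thorpe's tensors are the powers $R_{2k}=2^kR^k/(2k)!$. We abbreviate
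$$
F=R_{2n}=\frac{2^n}{(2n)!}\,R^n,\qquad
P=\frac{R_{2n-2}}{2n-1}=\frac{2^n}{(2n)!}\,nR^{n-1}.
$$
By the product rules, $\bi$ and $D$ annihilate $F$ and $P$, and
\begin{equation}
\label{eq:chain}
D^2(vP)=(\iota_v'R)P=\iota_v'F.
\end{equation}

Let $\mathscr C_p$ consist of the symmetric $(p,p)$ forms annihilated by $\bi$. The maps $\G\colon\mathscr C_{2n-1}\to\mathscr C_{2n}$ and $c\colon\mathscr C_{2n}\to\mathscr C_{2n-1}$ are adjoint, so there is an orthogonal splitting
\begin{equation}
\label{eq:split}
F=K+\G S,\qquad K\in\mathscr C_{2n},\quad cK=0,\quad S\in\mathscr C_{2n-1}.
\end{equation}
This defines the Thorpe--Kulkarni tensor $K$ and the higher Schouten tensor $S$. The operator $\hat K$ is given by $\ip{\hat K\xi}{\zeta}=K(\xi,\zeta)$, and its Hilbert--Schmidt norm is $|K|$.

\begin{lemma}[{\cite{kulkarni}, \cite[Eq.~(33)]{kastor}}]
\label{lem:cotton}
We have $\G K=0$ and $\delta'K=DS$.
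\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $|\G A|^2=|cA|^2+(4n-p-q)|A|^2$ on type $(p,q)$. Hence $\G K=0$, and $\G$ is injective when $p+q<4n$. In particular, $S$ is unique and smooth. Applying $\delta'$ to $\G K=0$ and $D$ to \eqref{eq:split} gives
$$
\G\delta'K=DK=\G DS.
$$
Both $\delta'K$ and $DS$ have type $(2n,2n-1)$, so $\G$ cancels.
\end{proof}

Finally, let $\wpr AB$ be the ordinary form obtained by wedging the first factors of $A$ and $B$ and taking the inner product of the second. This pairing is graded commutative in the first degree, and $\wpr A{{*B}}=\ip AB\dV$ when $A$ and $B$ have the same type. If $A$ has type $(p,q)$, then
\begin{align}
\wpr{\G A}B&=(-1)^p\wpr A{\bi B},\label{eq:Gb}\\
\wpr A{D^2B}&=-\wpr{D^2A}B.\label{eq:DD}
\end{align}
Indeed, both sides of \eqref{eq:Gb} equal $\sum_ie_i\wedge\wpr A{\iota_i'B}$, and \eqref{eq:DD} is the expansion of $d^2\wpr AB=0$.

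\section{The higher Bach tensor as a current}
\label{sec:bach}

For a $(2n,2n)$ form $T$ and a vector field $v$, consider the $(4n-1)$-form
$$
J_v(T)=\wpr{vP}{D\delta'T}+\wpr{vS}T.
$$
It is linear in $T$. Put $\kappa_n=(2n-2)!\,(2n-1)!$.

\begin{thm}[Bach tensor and Bianchi identity]
\label{thm:current}
For all vector fields $u,v$,
$$
\Bn(u,v)\dV=-\kappa_n\,u\wedge J_v({*K}),\qquad J_v(K)=0.
$$
Consequently, $\Bn=0$ on any open set on which ${*K}=K$ or ${*K}=-K$.
\end{thm}

\begin{proof}
\emph{Step 1: remove the indices.}
Let $h$ be any $(1,1)$ form. If $A$ is symmetric of type $(m,m)$ and $T$ has type $(m+1,m+1)$, then $h^{ab}A^{\mathbf i\mathbf j}T_{a\mathbf j\,b\mathbf i}=(m!)^2\ip T{hA}$, where the strings now have length $m$. In the first term of \eqref{eq:bach}, moving $\ell$ and $k$ to the front of their blocks produces two equal signs. Therefore
$$
\ip\Bn h=\kappa_n\Big(\ip{\delta\delta'K}{hP}-\tfrac12\ip K{h\,cF}\Big).
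$$
By \eqref{eq:comm} and \eqref{eq:split}, $cF=2S+\G cS$. Since $K$ is orthogonal to all multiples of $g$,
\begin{equation}
\label{eq:free}
\ip\Bn h=\kappa_n\big(\ip{\delta\delta'K}{hP}-\ip K{hS}\big).
\end{equation}
Now $hP$ has odd first degree, and $*$ commutes with $\nabla$ and $\delta'$, so
$$
\ip{hP}{\delta\delta'K}\dV
=\sum_i\wpr{\vep_i(hP)}{\nabla_i\delta'{*K}}
=-\wpr{hP}{D\delta'{*K}}.
$$
Also $\ip{hS}K\dV=\wpr{hS}{{*K}}$. Taking $h=u\otimes v$ gives the first identity.

\emph{Step 2: apply the Bianchi identities.}
By Lemma \ref{lem:cotton}, \eqref{eq:DD} and \eqref{eq:chain},
$$
\wpr{vP}{D\delta'K}=\wpr{vP}{D^2S}=-\wpr{\iota_v'F}S=-\wpr F{vS}.
$$
Add $\wpr{vS}K=\wpr K{vS}$, and use \eqref{eq:split}, \eqref{eq:Gb} and $\bi S=0$:
$$
J_v(K)=-\wpr{\G S}{vS}=\wpr S{\bi(vS)}=-v\wedge\wpr SS.
$$
This vanishes because $S$ has odd first degree.
\end{proof}

\section{Self-duality and the Pontryagin bound}
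\label{sec:sd}

Put $K^\pm=\frac12(K\pm{*K})$. The operator of $K^\pm$ equals $\hat K$ on $\Lambda^{2n}_\pm$ and zero on $\Lambda^{2n}_\mp$. Hence
\begin{equation}
\label{eq:norms}
|K|^2=|\hat K^+|^2+|\hat K^-|^2,\qquad
\ip K{{*K}}=|\hat K^+|^2-|\hat K^-|^2,
\end{equation}
and $g$ is higher self-dual or anti-self-dual exactly when ${*K}=K$ or ${*K}=-K$, respectively. Let $\mathfrak p_n(g)$ be the top Pontryagin form, that is, the part of degree $4n$ of $\det(1+\Omega/2\pi)$, where $\Omega_{ij}=R(\,\cdot\,,\,\cdot\,,e_i,e_j)$. On a closed manifold its integral is $p_n(M)$, by the Chern--Weil theorem \cite[Appendix~C]{ms}.

\begin{thm}[Pontryagin density]
\label{thm:pontryagin}
At every point of $M$,
$$
\gamma_n\,\mathfrak p_n(g)=\big(|\hat K^+|^2-|\hat K^-|^2\big)\dV.
$$
\end{thm}

\begin{proof}
The form $(2\pi)^{2n}\mathfrak p_n(g)$ is the sum of the principal minors $\det\Omega_I=\Pf(\Omega_I)^2$ with $|I|=2n$. Since $R=\sum_{i<j}\Omega_{ij}\otimes(e_i\wedge e_j)$, the definition of the Pfaffian gives
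$$
\sum_{|I|=2n}\Pf(\Omega_I)\otimes e_I=\frac{R^n}{n!}=d_nF.
$$
Thus $\gamma_n\mathfrak p_n(g)=\wpr FF$. By \eqref{eq:Gb},
$$
\wpr FF-\wpr KK=\wpr{\G S}{(F+K)}=-\wpr S{\bi(F+K)}=0.
$$
Finally, $\wpr KK=\ip K{{*K}}\dV$, and \eqref{eq:norms} applies.
\end{proof}

\begin{cor}
The theorem stated in the Introduction holds.
\end{cor}

\begin{proof}
Integrating Theorem \ref{thm:pontryagin} gives $\gamma_np_n(M)=\EK^+-\EK^-$, which is the first formula. The second follows, since
$$
\EK=\EK^++\EK^-=|\EK^+-\EK^-|+2\min\{\EK^+,\EK^-\}.
$$
The minimum is zero exactly when $\hat K^-\equiv0$ or $\hat K^+\equiv0$. As $\gamma_n|p_n(M)|$ does not depend on the metric, such a metric is an absolute minimizer. It has $\Bn=0$ by Theorem \ref{thm:current}.
\end{proof}

So far $\hat K^\pm$ have only been restrictions. We now check that they take values in $\Lambda^{2n}_\pm$.

\begin{lemma}[Hodge commutation]
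\label{lem:hodge}
We have ${*K}={*'K}$, that is, $[\hat K,*]=0$.
\end{lemma}

\begin{proof}
The operators $\eta_i=\vep_i+\iota_i$ anticommute and square to $1$, so the $4n$ operators $\sigma_i=\eta_i\eta_i'$ are commuting involutions. Their sum is $\G+c+\bi+\bi'$, which annihilates $K$ by Lemma \ref{lem:cotton} and $\bi'K=(\bi K)^\T=0$. So on every joint eigenspace in which $K$ has a nonzero component, exactly $2n$ of the $\sigma_i$ equal $-1$. Hence $\sigma_1\cdots\sigma_{4n}K=K$. But $\eta_1\cdots\eta_{4n}=(-1)^n{*}$ on $\Lambda^{2n}$: this is immediate on $e_1\wedge\dots\wedge e_{2n}$, and permuting the frame changes both sides by the same sign. Thus ${*}{*'}K=K$.
\end{proof}

(For other proofs see \cite[Lemma~3]{aazami}, and cf.\ \cite[Corollary~4.2]{labbi05} and \cite[Eq.~(24)]{kastor}. The expansion of $\sum_i\sigma_i$ into four operators appears, with other signs, in \cite[Theorem~6.1]{belkhirat}.)

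\section{The first variation}
\label{sec:variation}

We close with the variational results of \cite{kastor} and \cite[Theorem~1]{aazami}, which the proof above bypassed. We vary the coframe instead of the metric, so that symmetry follows from the variation formula itself. This is the familiar tetrad argument for the symmetry of a stress--energy tensor. A pointwise form of rotation invariance is also used in \cite{aazami}, and related variations are computed with double forms in \cite{labbi25}.

\begin{thm}[Variation and symmetry]
Let $M$ be closed. Then $\Bn$ is symmetric, and along any smooth curve of metrics through $g$,
\begin{equation}
\label{eq:gradient}
\dot{\mathcal E}_K=\frac1{\kappa_n}\int_M\ip\Bn{\dot g}\dV.
\end{equation}
Moreover, $g^{ab}\Bn_{ab}=0$, $\nabla^a\Bn_{ab}=0$, and $\Bn_{e^{2f}g}=e^{(2-4n)f}\Bn_g$.
\end{thm}

\begin{proof}
\emph{Step 1: vary the coframe.}
Let $E$ be the bundle $TM$ with its metric and orientation held fixed, and let double forms take values in $\Lambda E$. For an arbitrary $(1,1)$ form $h$ and small $t$, the $E$-valued one-form $\theta_t=g+th$ is an isomorphism $TM\to E$. It pulls the metric of $E$ back to a metric $g_t$ with $\dot g=h+h^\T$, where dots denote derivatives at $t=0$. Use $\theta_t$ to transfer to $E$ the Levi-Civita connection of $g_t$ and the second factors of its curvature tensors. By \eqref{eq:split} and Lemma \ref{lem:hodge},
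$$
D_t\theta_t=0,\qquad F_t=K_t+\theta_tS_t,\qquad
\EK(g_t)=\int_M\wpr{K_t}{{*'K_t}}.
$$
The last pairing is symmetric and independent of $t$. Since $\dot K=P\dot R-hS-\G\dot S$ and $cK=0$,
\begin{equation}
\label{eq:Edot}
\dot{\mathcal E}_K=2\int_M\ip K{\dot K}\dV=2\int_M\ip K{P\dot R-hS}\dV.
\end{equation}

\emph{Step 2: vary the curvature.}
The connections on $E$ are metric, so $\dot Dv=\iota_v'\omega$ for a $(1,2)$ form $\omega$, and $\dot R=D\omega$. Differentiating $D_t\theta_t=0$ gives $\bi\omega=Dh$. This determines $\omega$, because a three-tensor that is symmetric in its first two slots and skew in its last two is zero. Write $h=s+\bi\alpha$, with $s$ symmetric and $\alpha$ of type $(0,2)$, so that $\bi s=0$ and $h^\T=s-\bi\alpha$. As in \eqref{eq:comm}, $\bi D+D\bi=0$ and $\bi D'+D'\bi=D$. Hence the solution is
$$
\omega=D's-D\alpha=D'h^\T-\bi D'\alpha.
$$
Since $\bi$, $D$ and $D'$ annihilate $P$, we get $P\dot R\equiv DD'(h^\T P)$ modulo the image of $\bi$. That image is orthogonal to $K$, because the adjoint $\bi'$ annihilates $K$. Transposing gives $\ip K{P\dot R}=\ip K{D'D(hP)}$. Now integrate by parts twice in \eqref{eq:Edot} and compare with \eqref{eq:free}:
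$$
\dot{\mathcal E}_K=\frac2{\kappa_n}\int_M\ip\Bn h\dV\qquad\text{for every }h.
$$

\emph{Step 3: choose $h$.}
For skew $h$ we have $\dot g=0$, so the left side vanishes. Thus $\Bn$ is symmetric. For symmetric $h$ we have $\dot g=2h$, which gives \eqref{eq:gradient}. Taking $\dot g=\mathcal L_Xg$ and using diffeomorphism invariance gives $\nabla^a\Bn_{ab}=0$. The trace of \eqref{eq:bach} vanishes because $cK=0$, so $\EK$ is constant on conformal classes by \eqref{eq:gradient}. Finally, differentiating $\EK(e^{2f}(g+ts))=\EK(g+ts)$ gives
$$
\int_Me^{(4n-2)f}\ip{\Bn_{e^{2f}g}}s_g\dV=\int_M\ip{\Bn_g}s_g\dV
$$
for every symmetric $s$, which is the conformal transformation law.
\end{proof}

\begin{thebibliography}{Lab25}
\footnotesize

\bibitem[Aaz25]{aazami}
A.~B. Aazami, \emph{Higher self-duality}, arXiv:2512.19050.

\bibitem[Bel26]{belkhirat}
A.~Belkhirat, \emph{Clifford actions and the algebra of double forms}, arXiv:2610.04428.

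\bibitem[Bes87]{besse}
A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem[Biv82]{bivens}
I.~Bivens, \emph{Curvature operators and characteristic classes}, Trans. Amer. Math. Soc. \textbf{269} (1982), 301--310.

\bibitem[Kas13]{kastor}
D.~Kastor, \emph{Conformal tensors via Lovelock gravity}, Class. Quantum Grav. \textbf{30} (2013); arXiv:1306.4637.

\bibitem[KL03]{kl}
M.~Korzy\'nski and J.~Lewandowski, \emph{The normal conformal Cartan connection and the Bach tensor}, Class. Quantum Grav. \textbf{20} (2003); arXiv:gr-qc/0301096.

\bibitem[Kul72]{kulkarni}
R.~S. Kulkarni, \emph{On the Bianchi identities}, Math. Ann. \textbf{199} (1972), 175--204.

\bibitem[Lab05]{labbi05}
M.-L. Labbi, \emph{Double forms, curvature structures and the $(p,q)$-curvatures}, Trans. Amer. Math. Soc. \textbf{357} (2005); arXiv:math/0404081.

\bibitem[Lab14]{labbi14}
M.-L. Labbi, \emph{Remarks on Bianchi sums and Pontrjagin classes}, arXiv:1402.4059.

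\bibitem[Lab25]{labbi25}
M.-L. Labbi, \emph{On some critical Riemannian metrics and Thorpe-type conditions}, arXiv:2505.06990.

\bibitem[Mer84]{merkulov}
S.~A. Merkulov, \emph{A conformally invariant theory of gravitation and electromagnetism}, Class. Quantum Grav. \textbf{1} (1984), 349--354.

\bibitem[MS74]{ms}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem[Ste73]{stehney}
A.~Stehney, \emph{Courbure d'ordre $p$ et les classes de Pontrjagin}, J. Differential Geom. \textbf{8} (1973), 125--134.

\bibitem[Tho64]{thorpe}
J.~A. Thorpe, \emph{Sectional curvatures and characteristic classes}, Ann. of Math. \textbf{80} (1964), 429--443.

\end{thebibliography}
\end{document}
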